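\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\La}{\Lambda}
\newcommand{\Mla}{\mbox{\rm Mod-$\Lambda$}}
\newcommand{\mla}{\mbox{\rm mod-$\Lambda$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
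\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tube}{\mathbf{t}}
\newcommand{\thick}[1]{\langle #1\rangle}
\newcommand{\pos}{^{\perp_{>0}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Silting complexes and tilting modules]{Silting complexes and tilting modules\\ over tame concealed canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the large silting complexes over a concealed canonical algebra of domestic or tubular type, over an arbitrary field. As a consequence, we obtain the full list of large tilting and cotilting modules over a tubular algebra, with no assumption on their position in the module category. Every tubular algebra turns out to have large tilting modules without a slope, and we determine all of them. We also prove that a tilting module of irrational slope has a superdecomposable pure-injective envelope. In particular, superdecomposable pure-injective modules exist over every tubular algebra, whether or not the field is countable.
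\end{abstract}

\maketitle

\section{Introduction}

A tilting or cotilting module is called large if it is not equivalent to a finitely generated one. Over tame hereditary algebras such modules were classified in \cite{AS,BK}. Angeleri H\"ugel and Kussin \cite{AK} extended the classification to the concealed canonical algebras $\La$ of domestic type, and in part to those of tubular type. In the tubular case, the Auslander-Reiten quiver is made up of a preprojective component $\p_0$, tubular families $\tube_w$ with $w\in\Q^+\cup\{0,\infty\}$, and a preinjective component $\q_\infty$. It is shown in \cite{AK} that there is one tilting module $\mathbf L_w$ of each irrational slope $w$, and that the tilting modules of slope $w\in\Q^+$ correspond to the pairs $(Y,P)$ formed by a branch module $Y$ and a set $P$ of tubes in $\tube_w$. By \cite[Thm.~6.10]{AK}, this accounts for the large tilting modules in the ``central part'' of $\Mla$. The two ends of the module category are not covered. They have no counterpart in the category of quasi-coherent sheaves, where all large tilting and cotilting objects are known and have a slope \cite{AK2,KL}.

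\smallskip

In this paper we remove the restriction to the central part, and we also remove the restriction to modules. Our main result, Theorem~\ref{silting}, classifies all large silting complexes over a concealed canonical algebra of domestic or tubular type. The components of the derived category are ordered by a real number, their phase. There is one large silting complex for each irrational phase. The others correspond bijectively to the triples
$$(\theta,Y,n),$$
where $\theta$ is the phase of a tubular family, $Y$ is a silting object in the derived category of a union of wings in that family, and $n$ is a bounded function from the set of its tubes to $\N_0$.

\smallskip

Theorem~\ref{tilting} says which of these complexes are tilting modules over a tubular algebra. The function $n$ must be the characteristic function of a set $P$, and besides the modules from \cite{AK} there are two new families, attached to $w=0$ and $w=\infty$. In these families $Y$ and $P$ cannot be chosen independently: they are linked at the tubes containing projective or injective modules. Moreover, $Y$ may have summands at the opposite end of the module category. So the statement that every large tilting object has a slope, true for sheaves, fails for modules over \emph{every} tubular algebra. Corollary~\ref{noslope} lists the exceptions. We also obtain all large cotilting modules, all large tilting modules of projective dimension two, and all large silting modules.

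\smallskip

By a theorem of Marks and Vit\'oria \cite{MV}, the problem amounts to classifying the bounded preaisles in $D^b(\mla)$. The closest earlier result is due to Sun \cite{Su}, who described the bounded t-structures for tame weighted projective lines over an algebraically closed field. His list corresponds to the compact case, the irrational case, and the case $n\le 1$ of ours. Over such fields it could therefore also serve as a starting point for Theorem~\ref{tilting}. Like Sun, we split off the Ext-projective objects by a recollement, a form of silting reduction \cite{AI,IY}. The preaisles we have to treat, however, need not be aisles, so no truncation functors are available. The main work, in Section~\ref{noext}, consists in classifying those without Ext-projective objects. We study them degree by degree, as in \cite{SR}. For the Kronecker algebra, Theorem~\ref{silting} is contained in the results of Angeleri H\"ugel and Hrbek \cite{AH}, who also describe silting complexes over hereditary algebras by chains of ring epimorphisms.

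\smallskip

Finally, we consider the pure-injective modules of irrational slope. Harland and Prest \cite{HP} proved that there are superdecomposable ones if the field is countable. The same assumption is made in \cite[\S6.4]{AK} and \cite[\S6]{P}. We show in Theorem~\ref{superdec} that it is superfluous, and that the pure-injective envelope of $\mathbf L_w$ is an example. We do not classify the indecomposable pure-injective modules of irrational slope. Nor do we treat unbounded silting objects, or algebras of wild type; Remark~\ref{wild} explains why no similar list should be expected for the latter.

\medskip

Sections~\ref{prel} and~\ref{cca} collect the background and the reduction step. Section~\ref{noext} deals with preaisles without Ext-projective objects. Silting complexes are classified in Section~\ref{complexes}, and the applications to modules are given in Section~\ref{modules}.

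\section{Preliminaries}\label{prel}

Let $k$ be a field, $D=\Hom_k(-,k)$, and let $\La$ be a finite dimensional $k$-algebra of finite global dimension. We write $\Dcal=D^b(\mla)$ for the category of compact objects in $D(\Mla)$, and we assume that $\Dcal=D^b(\Hcal)$ for a hereditary abelian category $\Hcal$. The Auslander-Reiten translation $\tau$ is always taken in the derived category. Thus $D\La=\tau\La[1]$, and Serre duality reads
$$D\Hom(X,M)\cong\Hom(M,\tau X[1])\qquad\text{for } X\in\Dcal,\ M\in D(\Mla).$$
Subcategories are full, additive, and closed under direct summands. Given $\Mcal\subset\Dcal$, we denote by $\thick{\Mcal}$ its thick closure, and we put
$$\Mcal^\perp=\{X\in\Dcal\mid\Hom(\Mcal,X[i])=0\text{ for all } i\in\Z\}.$$
The class ${}^\perp\Mcal$ is defined dually. For any class $\Mcal$ of complexes, $\Mcal\pos$ consists of the $M\in D(\Mla)$ with $\Hom(\Mcal,M[i])=0$ for all $i>0$. As usual, $\Mcal*\Mcal'$ is the class of all $X$ occurring in a triangle $M\to X\to M'\to M[1]$ with $M\in\Mcal$ and $M'\in\Mcal'$.

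\subsection{\sc Silting complexes.}
A bounded complex $T$ of projective modules is \emph{silting} if $\Add T\subset T\pos$ and $\Add T$ generates $K^b(\mathrm{Proj}\,\La)$ as a thick subcategory. Two silting complexes are \emph{equivalent} if they have the same class $\Add T$, or equivalently, the same class $T\pos$. We call $T$ \emph{large} if it is not equivalent to an object of $\Dcal$.

A subcategory $\Scal\subset\Dcal$ will be called \emph{resolving} if it is closed under extensions and under $[-1]$, contains $\Hcal[j]$ for $j\ll0$, and meets $\Hcal[j]$ trivially for $j\gg0$.

\begin{thm}[\cite{MV}, see also {\cite[\S4]{AMV}, \cite[Thm.~4.5]{SP}}]\label{finitetype}
The equivalence classes of silting complexes $T$ correspond bijectively to the resolving subcategories $\Scal$ of $\Dcal$, via
$$T\pos=\Scal\pos,\qquad \Scal=\{X\in\Dcal\mid T\pos\subset X\pos\}.$$
Moreover, $\Add T$ consists of the objects $M\in T\pos$ with $T\pos\subset M\pos$. In particular, $\Add T\cap\Dcal=\Scal\cap\Scal\pos$.
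\end{thm}

The silting complexes isomorphic to modules are the tilting modules of finite projective dimension \cite[\S2]{MV}. Unless stated otherwise, a \emph{tilting module} has projective dimension at most one, as in \cite{AK}. A complex is \emph{two-term} if it is isomorphic to a complex of projective modules in degrees $-1$ and $0$. The two-term silting complexes parametrize the silting modules \cite[\S4]{AMV}.

\begin{lemma}\label{ismodule}
Let $T$ be a silting complex with resolving subcategory $\Scal$.
\begin{enumerate}
\item $T$ is isomorphic to a module if and only if $\La\in\Scal$ and $D\La\in\Scal\pos$.
\item $T$ is two-term if and only if $\La\in\Scal$ and $\La[1]\in\Scal\pos$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $T\pos$ is closed under coproducts, and it is the smallest aisle containing $T$, see \cite[\S4]{AMV}. Hence $\La\in\Scal$ if and only if $H^i(T)=0$ for $i>0$. Next, $\Hom(T,D\La[i])=DH^{-i}(T)$, which gives (1). Finally, $\La[1]\in T\pos$ means that $\Hom(T,Q[i])=0$ for all projective modules $Q$ and all $i\ge2$. This holds exactly when the terms of $T$ in degrees below $-1$ can be split off.
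\end{proof}

\subsection{\sc Preaisles.}
It will be convenient to work with the dual notion. A \emph{preaisle} is a subcategory $\Xcal\subset\Dcal$ closed under extensions and under $[1]$. It is determined by its \emph{layers}
$$\Xcal_j=\{X\in\Hcal\mid X[j]\in\Xcal\},$$
which form an ascending chain of extension closed subcategories of $\Hcal$. A preaisle contained in a thick subcategory $\mathcal N$ is \emph{bounded in} $\mathcal N$ if $\Xcal_j=0$ for $j\ll0$ and $\Xcal_j=\mathcal N\cap\Hcal$ for $j\gg0$. The cone of a morphism $f$ in $\Hcal$ is $\Coker f\oplus\Ker f[1]$. Therefore
\begin{equation}\label{cone}
f\colon A\to B,\ A\in\Xcal_{j+1},\ B\in\Xcal_j\quad\Longrightarrow\quad \Ker f\in\Xcal_{j+1},\ \Coker f\in\Xcal_j .
\end{equation}
An object $E\in\Xcal$ is \emph{Ext-projective} in $\Xcal$ if $\Hom(E,\Xcal[1])=0$. For $E\in\Xcal_j$, the object $E[j]$ is Ext-projective if and only if
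\begin{equation}\label{extproj}
\Ext^1(E,\Xcal_j)=0\quad\text{and}\quad\Hom(E,\Xcal_{j-1})=0.
\end{equation}
We say that $\Xcal$ \emph{has no Ext-projectives} if $0$ is the only such object.

\subsection{\sc Reduction.}
An object $Y\in\Dcal$ is \emph{presilting} if $Y\in Y\pos$. We recall some facts from \cite[\S\S2--3]{AI}. Since $\Hcal$ is hereditary, the indecomposable summands of a basic presilting object $Y$ can be ordered into an exceptional sequence. So their number is at most the rank of $K_0(\La)$, and the inclusion of $\thick Y$ has both adjoints. In particular, every $X\in\Dcal$ lies in a functorial triangle
$$rX\to X\to\ell X\to rX[1]\qquad\text{with } rX\in\thick Y,\ \ell X\in Y^\perp.$$
Let $\Xcal(Y)$, respectively $\Scal(Y)$, be the smallest extension closed subcategory containing all $Y[i]$ with $i\ge0$, respectively $i\le0$. Then
$$\Xcal(Y)=\thick Y\cap Y\pos,\qquad\Scal(Y)=\{X\in\thick Y\mid Y\in X\pos\},$$
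$$\Scal(Y)\cap\Xcal(Y)=\add Y,\qquad\Hom(\Scal(Y),\Xcal(Y)[1])=0,\qquad\thick Y=\Scal(Y)*\Xcal(Y)[1].$$
By the bound on the number of summands, the Ext-projective objects of any preaisle form a category $\add Y$ with $Y$ basic presilting. The following is a version for preaisles of the reduction used in \cite{Su}; see also \cite{ASST,IY}.

\begin{prop}\label{reduction}
Let $Y$ be basic presilting. The map $\Xcal\mapsto\Xcal'=\Xcal\cap Y^\perp$ is a bijection from the bounded preaisles in $\Dcal$ having $Y$ as an Ext-projective object onto the bounded preaisles in $Y^\perp$. Its inverse sends $\Xcal'$ to
$$\Xcal(Y)*\Xcal'=\{X\in\Dcal\mid X\in Y\pos\text{ and }\ell X\in\Xcal'\}.$$
The Ext-projective objects of $\Xcal$ are precisely those in $\add Y$ if and only if $\Xcal'$ has no Ext-projectives.
\end{prop}
\begin{proof}
Note that $X\in Y\pos$ if and only if $rX\in\Xcal(Y)$. This gives the displayed equality. If $Y$ is Ext-projective in $\Xcal$ and $X\in\Xcal$, then $rX\in\Xcal(Y)\subset\Xcal$, hence $\ell X\in\Xcal'$. So $\Xcal=\Xcal(Y)*\Xcal'$.

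Conversely, let $\Xcal'$ be a bounded preaisle in $Y^\perp$. As $\ell$ is a triangle functor, the displayed class is a preaisle. It has $Y$ as an Ext-projective object, it meets $Y^\perp$ in $\Xcal'$, and its layers vanish for $j\ll0$. For $X\in\Hcal[j]$, every indecomposable summand of $\ell X$ receives a non-zero map from $X$, and so lies in $\Hcal[j]$ or $\Hcal[j+1]$. Hence the class contains $\Hcal[j]$ for $j\gg0$.

If $E$ is Ext-projective in $\Xcal$, then $\ell E$ is Ext-projective in $\Xcal'$ by adjunction. If $\ell E=0$, then $E\in\Xcal(Y)\cap\Scal(Y)=\add Y$.

Now let $E'\neq0$ be Ext-projective in $\Xcal'$. Let $\lambda$ be the left adjoint of the inclusion of $\thick Y$, and choose a triangle $B_1\to\lambda E'\to B_2\to B_1[1]$ with $B_1\in\Scal(Y)$ and $B_2\in\Xcal(Y)[1]$. Complete the composite $E'\to\lambda E'\to B_2$ to a triangle $E\to E'\to B_2\to E[1]$. Then $E\in\Xcal$, $\ell E\cong E'$, and $\lambda E\cong B_1$. By adjunction, $\Hom(E,\Xcal'[1])=0=\Hom(E,\Xcal(Y)[1])$. So $E$ is Ext-projective in $\Xcal$, and $E\notin\add Y$.
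\end{proof}

\section{Concealed canonical algebras}\label{cca}

\subsection{\sc The setup.}\label{setup}
\emph{From now on}, $\La$ is a connected concealed canonical algebra of domestic or tubular type. It is the endomorphism ring of a tilting bundle on a noncommutative curve $\XX$ of genus zero \cite{LP}, and we identify $\Dcal$ with $D^b(\Hcal)$ for $\Hcal=\coh\XX$. The following facts hold over any field; see \cite{LP,Ku,LR,GL} and the account in \cite[\S2]{AK2}.

\begin{enumerate}
\item[(C1)] $\Hcal$ is hereditary and noetherian, and each indecomposable object is a vector bundle or has finite length. The category $\coh_0\XX$ of finite length objects is the coproduct of infinitely many tubes $\Ucal_x$, $x\in\XX$, almost all of them homogeneous. For a bundle $F$, the functor $\Hom(F,-)$ is exact on $\coh_0\XX$, and $\Hom(\coh_0\XX,F)=0$. If $F\ne0$, then $F$ maps onto some simple object of each tube.
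\item[(C2)] If $\XX$ is domestic, the indecomposable bundles $F$ are semistable for the slope $\mu=\deg/\rk$, their ranks are bounded, and $\mu(\tau F)<\mu(F)$.
\item[(C3)] Call a Serre subcategory $\Zcal\subset\coh_0\XX$ \emph{proper} if it contains no entire tube. Then $\thick{\Zcal}$ is generated by an exceptional sequence, and $\Hcal'=\Hcal\cap\Zcal^\perp$ is an exact subcategory of the form $\coh\XX'$, with $\Zcal^\perp=D^b(\Hcal')$. Its bundles are the bundles of $\Hcal$ lying in $\Hcal'$, with the same rank, and its tubes are the $\Ucal_x\cap\Hcal'$, $x\in\XX$. If $\Zcal\ne0$, then $\XX'$ is domestic. The same holds for ${}^\perp\Zcal=(\tau^-\Zcal)^\perp$.
\end{enumerate}

\subsection{\sc Tubes.}
Let $\Ucal$ be a tube of rank $r$, with simple objects $S_i$, $i\in\Z/r\Z$, numbered so that $\tau S_i=S_{i-1}$. For integers $a<b$, let $[a,b]$ be the uniserial object with composition factors $S_{a+1},\dots,S_b$ from socle to top, and put $[a,a]=0$. For indecomposable $M\in\Ucal$ we have the familiar rules below.
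\begin{enumerate}
\item[(T1)] $\Hom([a,b],M)\ne0$ if and only if $M\cong[c,d]$ with $a\le c<b\le d$. In this case there is a map $[a,b]\to[c,d]$ with cokernel $[b,d]$.
\item[(T2)] $\Ext^1([a,b],M)\ne0$ if and only if $M\cong[c,d]$ with $c<a\le d<b$. In this case there is an exact sequence $0\to[c,d]\to[c,b]\oplus[a,d]\to[a,b]\to0$.
\end{enumerate}

\begin{lemma}\label{directed}
Let $\Zcal$ be a proper Serre subcategory. Every non-zero preaisle $\Xcal\subset\thick{\Zcal}$ with $\Xcal_j=0$ for $j\ll0$ has a non-zero Ext-projective object.
\end{lemma}
\begin{proof}
Let $\Xcal_j$ be the lowest non-zero layer. Take a tube meeting it, numbered so that $S_0\notin\Zcal$. The indecomposable objects of $\Xcal_j$ in this tube have the form $[a,b]$ with $0\le a<b<r$. By (T2), one with minimal $a$ satisfies \eqref{extproj}.
\end{proof}

\subsection{\sc Phases.}\label{phases}
We assign a \emph{phase} $\phi(X)\in\R$ to each indecomposable $X\in\Dcal$, with $\phi(X[1])=\phi(X)+1$. In the domestic case, bundles have phase $\frac12$ and finite length objects have phase $1$. In the tubular case, put $Z(X)=-\deg X+i\rk X$, and for $X\in\Hcal$ define $\phi(X)\in(0,1]$ by $Z(X)=|Z(X)|\,e^{i\pi\phi(X)}$. The phase is $\tau$-invariant, and
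$$\Hom(X,X')\neq0\quad\Longrightarrow\quad\phi(X)\le\phi(X')\le\phi(X)+1.$$
We write $\Dcal_{>\theta}$, $\Dcal_{<\theta}$, and so on, for the additive closures of the indecomposable objects with the indicated phases, and we put $\Hcal_\theta=\Dcal_{(\theta-1,\theta]}$. Let $\Theta$ be the set of phases of tubular families. In the domestic case $\Theta=\Z$. In the tubular case $\Theta$ is the dense set of phases of non-zero points of $\Z+i\Z$, and the numbers in $\R\setminus\Theta$ are called \emph{irrational phases}. By convention there are no irrational phases in the domestic case. We need one more fact from the references above, see in particular \cite[\S8.1]{Ku}.

\begin{enumerate}
\item[(C4)] For $\theta\in\Theta$ we have $\Hcal_\theta=\coh\XX_\theta$ for a curve $\XX_\theta$ of the same type as $\XX$, and $\Dcal=D^b(\Hcal_\theta)$. Its finite length objects are those of phase $\theta$. In the tubular case, its rank function is a positive multiple of the linear form $d_\theta$ on $K_0(\La)$ given on indecomposable objects by
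$$d_\theta(X)=|Z(X)|\sin\pi(\theta-\phi(X)).$$
\end{enumerate}
In the tubular case, $\Hcal_\theta$ is the heart of a bounded t-structure and $d_\theta$ is defined for every $\theta\in\R$. Since $Z$ takes values in a lattice, we have:
\begin{enumerate}
\item[(C5)] $Z$ takes only finitely many values on the indecomposable objects with bounded $d_\theta$ and with phase in a fixed compact subset of $(\theta-1,\theta)$.
\end{enumerate}

\begin{lemma}\label{discrete}
Let $\La$ be tubular, and let $E$ be indecomposable of phase $\psi$. The phases of the indecomposable objects $N$ with $\Hom(E,N)=0$ have no accumulation point in $(\psi,\psi+1)$.
\end{lemma}
\begin{proof}
If $\psi<\phi(N)<\psi+1$, then $F=N[-1]$ is a bundle in $\Hcal_\psi$ with $\Hom(F,\tau E)=0$. So $F\in{}^\perp S$, where $S$ is the socle of $\tau E$. By (C1), the tube of $S$ is not homogeneous. By (C3) and (C2), the rank of $F$ is bounded. Now apply (C4) and (C5).
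\end{proof}

\section{Preaisles without Ext-projective objects}\label{noext}

\subsection{\sc Preaisles in a tube.}

\begin{prop}\label{tubes}
Let $\Ucal$ be a tube, and let $\Xcal$ be a bounded preaisle in $\thick{\Ucal}$ with no Ext-projectives. Then every layer of $\Xcal$ equals $0$ or $\Ucal$.
\end{prop}
\begin{proof}
We may assume that $\Xcal_0$ is the lowest non-zero layer. Let $B$ be the set of all $b\in\Z$ such that $[a,b]\in\Xcal_0$ for some $a<b$. It is non-empty and $r$-periodic. If $[a,b]\in\Xcal_0$, then $\Ext^1([a,b],\Xcal_0)\neq0$ by \eqref{extproj}, and (T2) gives $[c,b]\in\Xcal_0$ for some $c<a$. So for $b\in B$ there are arbitrarily small $a$ with $[a,b]\in\Xcal_0$. Given $b<b'$ in $B$, we can thus choose $[a,b],[a',b']\in\Xcal_0$ with $a\le a'<b$. From (T1) and \eqref{cone} we obtain $[b,b']\in\Xcal_0$. If $B=\Z$, it follows that $\Xcal_0=\Ucal$, and we are done.

Otherwise there are consecutive elements $b<b'$ of $B$ with $2\le b'-b\le r$. The objects $[a,e]$ with $b<a<e\le b'$ are the indecomposables of a non-zero proper Serre subcategory $\Zcal$. Since $\Xcal$ is bounded, $\Xcal\cap\thick{\Zcal}\neq0$. By Lemma~\ref{directed}, this preaisle has an Ext-projective object $[a,e][j]$, where $j\ge0$. We check that it satisfies \eqref{extproj} in $\Xcal$, which will be a contradiction.

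Suppose that $[c,d]\in\Xcal_j$ with $c<a\le d<e$. Then $[c,d]\notin\Zcal$, so $c\le b$. As $b<d<b'$, we have $d\notin B$, hence $j\ge1$. By (T1), there is a map from $[c,d]$ to $[b,b']\in\Xcal_{j-1}$ with cokernel $[d,b']$. So $[d,b']\in\Xcal_{j-1}\cap\Zcal$ by \eqref{cone}. But $\Hom([a,e],[d,b'])\ne0$, contrary to the choice of $[a,e][j]$.

Suppose that $[c,d]\in\Xcal_{j-1}$ with $a\le c<e\le d$. Then $j\ge1$, and $[c,d]\notin\Zcal$, so $d>b'$. By (T2), the object $[c,b']$ is a summand of an extension of $[c,d]$ by $[b,b']$. Hence $[c,b']\in\Xcal_{j-1}\cap\Zcal$. But $\Hom([a,e],[c,b'])\neq0$, again contrary to the choice of $[a,e][j]$.
\end{proof}

\subsection{\sc Preaisles over a curve.}
Here $\Hcal=\coh\XX$ may be any curve of genus zero of domestic or tubular type. We call a subcategory $\Vcal\subset\Hcal$ \emph{ample} if for each $G\in\Hcal$ there is a non-zero bundle $F\in\Vcal$ with $\Ext^1(F,G)=0$. The \emph{first bundle layer} of a preaisle is the lowest layer containing a non-zero bundle, if there is such a layer.

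\begin{lemma}\label{generic}
Let $\Vcal$ be ample. For every $K\in\Hcal$ there is a map $A\to K$ with $A\in\Vcal$ whose cokernel has finite length.
\end{lemma}
\begin{proof}
As $K$ is noetherian, it has a largest subobject $K'$ which is a quotient of an object of $\Vcal$. Suppose that $K/K'$ has positive rank. Then there is $K'\subset K''\subset K$ such that $K/K''$ is simple and lies in a homogeneous tube. Take a non-zero bundle $F\in\Vcal$ with $\Ext^1(F,K'')=0$. An epimorphism $F\to K/K''$ lifts to $K$, and the image of the lift is not contained in $K'$. This is a contradiction.
\end{proof}

\begin{lemma}\label{ample}
Let $\Xcal$ be a preaisle with no Ext-projectives and with first bundle layer $\Xcal_m$. Assume that $\XX$ is domestic, or that there is a simple object $S$ with $\Hom(F,S)=0$ for all bundles $F\in\Xcal_m$. Then $\Xcal_m$ is ample.
\end{lemma}
\begin{proof}
Put $\Hcal'=\Hcal$ in the first case and $\Hcal'=\Hcal\cap{}^\perp S$ in the second. In the second case $\Ext^1(S,S)=0$ by (C1). So in both cases $\Hcal'$ is the category of sheaves on a domestic curve, and it contains the bundles of $\Xcal_m$. Let $\mu$ be its slope function.

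Let $F\in\Xcal_m$ be an indecomposable bundle. One of the conditions \eqref{extproj} fails for $F$. If $\Ext^1(F,F')\ne0$ with $F'\in\Xcal_m$ indecomposable, then $F'$ is a bundle, and $\mu(F')<\mu(F)$ by Serre duality in $\Hcal'$ and (C2). Otherwise there is a non-zero map from $F$ to an object of $\Xcal_{m-1}\subset\coh_0\XX$. Its kernel lies in $\Xcal_m$ by \eqref{cone}, and it is a proper subobject of $F$ of the same rank. So it has an indecomposable summand $F'$ with $\mu(F')<\mu(F)$. Since the ranks are bounded, $\Xcal_m$ contains indecomposable bundles $F$ with $\mu(F)$ arbitrarily small.

It suffices to test ampleness on bundles $G$. There is a subobject $G'\subset G$ with $G'\in\Hcal'$ and $G/G'$ of finite length. Indeed, in the second case take the kernel of the largest quotient of $G$ in $\add S$. For $\mu(F)\ll0$ we have $\Ext^1(F,G')=0$ by (C2), and hence $\Ext^1(F,G)=0$.
\end{proof}

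We call a bounded preaisle in $D^b(\Hcal)$ \emph{standard} if there is $m$ such that $\Xcal_m=\Hcal$ and each $\Xcal_j$ with $j<m$ is the additive closure of a union of tubes $\Ucal_x$.

\begin{prop}\label{curves}
Let $\Xcal$ be a bounded preaisle in $D^b(\Hcal)$ with no Ext-projectives. If its first bundle layer is ample, then $\Xcal$ is standard.
\end{prop}
\begin{proof}
We may assume that the first bundle layer is $\Xcal_0$. We first claim that for $j\ge0$, every map $f\colon M\to N$ with $M\in\Xcal_j$ and $N\in\Ucal_x$ factors through an object of $\Xcal_j\cap\Ucal_x$. By Lemma~\ref{generic}, there is a map $A\to\Ker f$ with $A\in\Xcal_0$ and with finite length cokernel. The cokernel $C$ of $A\to M$ then has finite length, and $C\in\Xcal_j$ by \eqref{cone}. The map $f$ factors through the component of $C$ in $\Ucal_x$, as claimed.

Next, let $E\in\Ucal_x$ be such that $E[j]$ is Ext-projective in $\Xcal\cap\thick{\Ucal_x}$. We show that it is Ext-projective in $\Xcal$. There are no maps from $E$ to bundles, and different tubes are orthogonal. So we only need $\Ext^1(E,M)=0$ for non-zero bundles $M\in\Xcal_j$, and such bundles exist only if $j\ge0$. By the claim, a non-zero map $M\to\tau E$ would factor through some $C\in\Xcal_j\cap\Ucal_x$. This would give $\Ext^1(E,C)\neq0$, which is impossible.

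Therefore $\Xcal\cap\thick{\Ucal_x}$ has no Ext-projectives, and by Proposition~\ref{tubes} each $\Xcal_j\cap\Ucal_x$ equals $0$ or $\Ucal_x$. A non-zero bundle in $\Xcal_0$ maps non-trivially to every tube, so the claim shows that $\Xcal_0\cap\Ucal_x\neq0$ for all $x$. Thus $\coh_0\XX\subset\Xcal_0$.

Finally, let $j\ge0$ and suppose that $\Xcal_{j+1}=\Hcal$. Then $\Xcal_j$ is closed under quotients by \eqref{cone}. By Lemma~\ref{generic}, every object of $\Hcal$ is an extension of a finite length object by a quotient of an object of $\Xcal_0$. Hence $\Xcal_j=\Hcal$. Since $\Xcal$ is bounded, descending induction gives $\Xcal_0=\Hcal$.
\end{proof}

\subsection{\sc The classification.}
Let $\theta\in\Theta$, let $\Ucal_x$, $x\in\XX_\theta$, be the tubes of phase $\theta$, and let $n\colon\XX_\theta\to\N_0$ be a bounded function. We put
$$\Xcal(\theta,n)=\add\Big(\Dcal_{>\theta}\ \cup\bigcup_{x\in\XX_\theta}\ \bigcup_{0\le j<n(x)}\Ucal_x[-j]\Big).$$
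Its layers with respect to $\Hcal_\theta$ form an ascending chain of Serre subcategories, so it is a preaisle by the long exact cohomology sequence. The standard preaisles for $\Hcal_\theta$ are precisely the $\Xcal(\theta',n)$ with $\theta'\in\theta+\Z$.

\begin{thm}\label{noproj}
The bounded preaisles in $\Dcal$ with no Ext-projectives are the $\Xcal(\theta,n)$ and the $\Dcal_{>\theta}$ with $\theta$ irrational.
\end{thm}
\begin{proof}
These preaisles are stable under $\tau$, and $\Hom(E,\tau E[1])\ne0$ for $E\neq0$. So they have no Ext-projectives. Conversely, let $\Xcal$ be bounded with no Ext-projectives. In the domestic case, $\Xcal$ is standard by Lemma~\ref{ample} and Proposition~\ref{curves}. In the tubular case, put
$$\theta=\inf\{t\in\R\mid\Dcal_{>t}\subset\Xcal\}.$$
Then $\Dcal_{>\theta}\subset\Xcal$. We claim that $\Xcal\cap\Dcal_{(\theta-1,\theta)}=0$.

Suppose that $E\in\Xcal$ is indecomposable with $\theta-1<\phi(E)<\theta$. Choose $\psi\in\Theta$ with $\theta\le\psi<\phi(E)+1$, taking $\psi=\theta$ if $\theta\in\Theta$. Since $\Hcal_\psi[1]\subset\Xcal$, the class $\Tcal=\Xcal\cap\Hcal_\psi$ is closed under quotients. So it is a torsion class in the noetherian category $\Hcal_\psi$, and it contains $E$.

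For each $t$ with $\phi(E)<t<\theta$ there is an indecomposable object outside $\Xcal$ with phase in $(t,\theta]$. Let $N$ be an indecomposable summand of its torsion-free quotient. Then $\Hom(\Tcal,N)=0$ and $\phi(N)>t$. Moreover $\phi(N)\le\theta$, because $N\notin\Xcal$. By Lemma~\ref{discrete}, the phases of such objects $N$ do not accumulate at $\theta$, so one of them has phase $\theta$. Hence $\psi=\theta\in\Theta$, and the socle $S$ of this $N$ is a simple object of $\Hcal_\theta$ with $\Hom(\Tcal,S)=0$.

With respect to $\Hcal_\theta$, the layer $\Xcal_0=\Tcal$ contains the bundle $E$. So the first bundle layer is contained in $\Tcal$, and it is ample by Lemma~\ref{ample}. By Proposition~\ref{curves} it equals $\Hcal_\theta$. This contradicts $S\notin\Tcal$ and proves the claim.

As $\Xcal$ is closed under $[1]$, the claim shows that every indecomposable object of $\Xcal$ has phase greater than $\theta$ or in $\theta+\Z$. If $\theta$ is irrational, then $\Xcal=\Dcal_{>\theta}$. If $\theta\in\Theta$, then the first bundle layer with respect to $\Hcal_\theta$ is $\Xcal_1=\Hcal_\theta$. It is ample, since it contains bundles of phase arbitrarily close to $\theta-1$. So $\Xcal$ is standard by Proposition~\ref{curves}.
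\end{proof}

\section{Large silting complexes}\label{complexes}

\begin{defn}
Let $\theta\in\Theta$. A \emph{branch complex at} $\theta$ is a basic presilting object $Y$, possibly zero, such that $\thick Y=\thick{\Zcal}$ for a proper Serre subcategory $\Zcal\subset\coh_0\XX_\theta$.
\end{defn}

There are finitely many such categories $\Zcal$. Each is a union of wings, and is equivalent to the module category of a product of linearly oriented hereditary algebras of type $\mathbb A$. The branch complexes are the basic compact silting complexes over these algebras. Those concentrated in degree zero are the branch objects of \cite{AS,AK,AK2}.

\begin{thm}\label{preaisles}
The following is a complete list, without repetitions, of the bounded preaisles in $\Dcal$:
\begin{enumerate}
\item $\Xcal(Y)$, where $Y$ is a basic presilting object with $\thick Y=\Dcal$;
\item $\Dcal_{>\theta}$, where $\theta$ is an irrational phase;
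\item $\Xcal(Y)*(\Xcal(\theta,n)\cap Y^\perp)$, where $\theta\in\Theta$, $Y$ is a branch complex at $\theta$, and $n\colon\XX_\theta\to\N_0$ is bounded.
\end{enumerate}
The Ext-projective objects form $\add Y$ in cases {\rm(1)} and {\rm(3)}, and they vanish in case {\rm(2)}.
\end{thm}
\begin{proof}
Let $Y$ be a branch complex at $\theta$. By (C3), $Y^\perp=D^b(\coh\XX')$, and the standard preaisles for $\XX'$ are the classes $\Xcal(\theta',n)\cap Y^\perp$ with $\theta'\in\theta+\Z$. They are pairwise distinct and have no Ext-projectives. So by Proposition~\ref{reduction}, all classes in the list are bounded preaisles with the stated Ext-projective objects. In case (3), the preaisle determines $Y$ and $\Xcal(\theta,n)\cap Y^\perp$. If $Y\ne0$, then $Y$ determines $\theta+\Z$, and hence $\theta$ and $n$ are determined. If $Y=0$, then $\theta$ is the least element of $\Theta$ with $\Dcal_{>\theta}\subset\Xcal$. There is no such least element in case (2). So there are no repetitions.

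Now let $\Xcal$ be a bounded preaisle, and let $\add Y$ be the category of its Ext-projective objects, with $Y$ basic. By Proposition~\ref{reduction}, $\Xcal=\Xcal(Y)*\Xcal'$, where $\Xcal'$ is a bounded preaisle in $Y^\perp$ with no Ext-projectives. If $Y^\perp=0$, we are in case (1). If $Y=0$, we apply Theorem~\ref{noproj}. So assume that $Y\ne0$ and $Y^\perp\ne0$, and note that then $\Xcal'\neq0$.

In the domestic case put $\theta=1$. In the tubular case let $\theta$ be the phase of an indecomposable summand $Y_1$ of $Y$; then no bundle of $\Hcal_\theta\cap Y^\perp$ has a non-zero map to the socle of $\tau Y_1$. We work with the heart $\Hcal_\theta$.

\smallskip

\emph{Step 1: no summand of $Y$ is a shift of a non-zero bundle.} Suppose that $G$ is such a bundle. The finite length objects $N$ with $\Hom(G,N)=0$ form a proper Serre subcategory, which contains $Y^\perp\cap\coh_0\XX_\theta$. By Lemma~\ref{directed}, some layer of $\Xcal'$ must therefore contain a non-zero bundle. The first bundle layer of $\Xcal'$ is ample in $\Hcal_\theta$ by Lemma~\ref{ample}. Lemma~\ref{generic} now gives a non-zero map $A\to\tau G$ with $A\in\Hcal_\theta\cap Y^\perp$. Then $\Ext^1(G,A)\ne0$, a contradiction.

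\smallskip

\emph{Step 2: $Y$ is a branch complex.} Consider an indecomposable summand of $Y$. By Step~1, it is a shift of an object $E=[a,b]$ in some tube, and $b-a<r$ because $\Ext^1(E,E)=0$. Let $\Zcal_1$ be the Serre subcategory generated by $S_{a+1},\dots,S_b$, and $\Zcal_2$ the one generated by $S_{a+1},\dots,S_{b-1}$. Then
$$\Zcal_2\subset E^\perp,\qquad\thick{\Zcal_1}=\thick{\Zcal_2,E},\qquad\tau^-\Zcal_2\subset\Zcal_1.$$
The first two relations give $E^\perp=\thick{\Zcal_2}*\Zcal_1^\perp$. By the third relation and Serre duality, there are no maps between the two factors in either direction. So $E^\perp=\thick{\Zcal_2}\times\Zcal_1^\perp$.

Any Ext-projective object of $\Xcal'\cap\thick{\Zcal_2}$ is therefore Ext-projective in $\Xcal'$. Lemma~\ref{directed} yields $\Xcal'\cap\thick{\Zcal_2}=0$. Since $\Xcal'$ is bounded in $Y^\perp$, we get $Y^\perp\cap\thick{\Zcal_2}=0$, that is, $Y^\perp\subset\Zcal_1^\perp$.

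Let $\Zcal$ be the Serre subcategory generated by all the objects $E$ above. We have shown that $Y^\perp\subset\Zcal^\perp$, so $\thick{\Zcal}\subset{}^\perp(Y^\perp)=\thick Y\subset\thick{\Zcal}$. As $\Dcal=\thick Y*Y^\perp$, there is a non-zero bundle in $\Zcal^\perp$. By (C1) and Serre duality, $\Zcal$ is proper.

\smallskip

\emph{Step 3.} By (C3), $Y^\perp=D^b(\coh\XX')$ for a domestic curve $\XX'$. Lemma~\ref{ample} and Proposition~\ref{curves}, applied to $\XX'$, show that $\Xcal'$ is standard. So $\Xcal$ is of type (3).
\end{proof}

We now pass to the dual situation. For $\theta$, $Y$ and $n$ as above, put
$$\Scal(\theta,n)=\add\Big(\Dcal_{<\theta}\ \cup\bigcup_{x\in\XX_\theta}\ \bigcup_{0\le j<n(x)}\Ucal_x[j]\Big),$$
$$\Scal(\theta,Y,n)=(\Scal(\theta,n)\cap{}^\perp Y)*\Scal(Y).$$

\begin{thm}\label{silting}
Let $\La$ be a concealed canonical algebra of domestic or tubular type over any field. The following is a complete list of the large silting complexes over $\La$, up to equivalence and without repetitions:
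\begin{enumerate}
\item a complex $T(\theta)$ for each irrational phase $\theta$, with resolving subcategory $\Dcal_{<\theta}$;
\item a complex $T(\theta,Y,n)$ for each $\theta\in\Theta$, each branch complex $Y$ at $\theta$, and each bounded function $n\colon\XX_\theta\to\N_0$, with resolving subcategory $\Scal(\theta,Y,n)$.
\end{enumerate}
The compact objects in $\Add T(\theta,Y,n)$ are those in $\add Y$, and $\Add T(\theta)$ contains no non-zero compact object.
\end{thm}
\begin{proof}
The algebra $\La^{\mathrm{op}}$ is concealed canonical of the same type. The duality $D$ between $\Dcal$ and the bounded derived category of $\La^{\mathrm{op}}$ reverses the order of the phases. It maps tubular families to tubular families, irrational cuts to irrational cuts, and branch complexes to branch complexes. It also takes resolving subcategories $\Scal$ to bounded preaisles, and $\Scal\cap\Scal\pos$ to the Ext-projective objects.

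By Theorem~\ref{preaisles} for $\La^{\mathrm{op}}$, the resolving subcategories of $\Dcal$ are therefore those in the statement, together with the $\Scal(Y)$ for $Y$ a compact silting complex. Now apply Theorem~\ref{finitetype}. The categories $\Scal(Y)$ belong to the compact silting complexes. In the other cases the compact objects of $\Add T$ do not generate $\Dcal$, so $T$ is large.
\end{proof}

Derived equivalences preserve silting complexes and compactness. So Theorem~\ref{silting} applies to every algebra derived equivalent to $\La$.

\begin{rem}\label{wild}
Let $k$ be algebraically closed, and let $\Gamma$ be concealed canonical of wild type, given by a tilting bundle $V$ on a weighted projective line $\mathbb Y$. Then for \emph{every} finite dimensional algebra $B$, the poset of torsion classes in $\mathrm{mod}\,B$ embeds in the poset of tilting classes over $\Gamma$.

Indeed, the perpendicular category of the structure sheaf in $\coh\mathbb Y$ is the module category of a wild hereditary algebra \cite{GL}. So it receives a full exact embedding from $(\mathrm{mod}\,B)^N$ for each $N$. It contains only finitely many indecomposable sheaves of finite length. For large $N$, one of the $N$ factors thus gives a full exact embedding $\Phi$ of $\mathrm{mod}\,B$ taking simple modules to bundles. After a twist we have $\Ext^1(V,\Phi(-))=0$. Then $\Phi$ takes values in $\Gamma$-modules which receive no non-zero map from $D\Gamma$.

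Given a torsion pair $(\Tcal,\Fcal)$ in $\mathrm{mod}\,B$, the $\Gamma$-modules $M$ with $\Hom(M,\Phi\Fcal)=0$ form a tilting class, by the Auslander-Reiten formula and \cite[Thm.~2.1]{AK}. This class contains $\Phi X$ if and only if $X\in\Tcal$.
\end{rem}

\section{Large tilting and cotilting modules}\label{modules}

\emph{From now on}, $\La$ is tubular. Let $\theta_0$ be the largest and $\theta_\infty-1$ the smallest phase of an indecomposable projective module. Since $\La$ is a tilting bundle,
$$\theta_\infty-1<\theta_0<\theta_\infty<\theta_0+1.$$
The indecomposable summands of $\La[1]$ and of $D\La$ have phases in $[\theta_\infty,\theta_0+1]$, and both endpoints occur. All indecomposable modules have phases in $[\theta_\infty-1,\theta_0+1]$.

There is an increasing bijection $w\mapsto\theta_w$ from $[0,\infty]$ onto $[\theta_0,\theta_\infty]$ such that the classes $\p_w$, $\tube_w$, $\q_w$ of \cite[\S6]{AK} consist of the indecomposable modules of phase less than, equal to, and greater than $\theta_w$. We have $\theta_w\in\Theta$ exactly when $w\in\Q^+\cup\{0,\infty\}$. Following \cite{RR}, a module $M$ has \emph{slope} $w$ if $\Hom(M,\p_w)=0=\Hom(\q_w,M)$. For irrational $w$, let $\mathbf L_w$ and $\mathbf W_w$ be the tilting and the cotilting module of slope $w$ from \cite[Thm.~6.4]{AK}.

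\subsection{\sc The complete list.}

\begin{lemma}\label{member}
Let $\Scal=\Scal(\theta,Y,n)$, and let $X\in\Dcal$ be indecomposable.
\begin{enumerate}
\item $X\in\Scal$ if and only if $Y\in X\pos$ and one of the following holds: $X\in\thick Y$; or $\phi(X)<\theta$; or $X\in\Ucal_x[j]$ with $j<n(x)$.
\item $X\in\Scal\pos$ if and only if $X\in Y\pos$ and one of the following holds: $X\in\thick Y$; or $X\in\Ucal_x[j]$ with $j\ge n(x)$; or $X=F[j]$ for a bundle $F\in\Hcal_\theta$, with $j\ge1$ and $j\ge\max n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\thick Y=\thick{\Zcal}$ and $\Scal'=\Scal(\theta,n)\cap{}^\perp Y$. Let $q$ be the right adjoint of the inclusion of ${}^\perp Y$. By the dual of Proposition~\ref{reduction}, $X\in\Scal$ if and only if $Y\in X\pos$ and $qX\in\Scal'$. By adjunction, $X\in\Scal\pos$ if and only if $X\in Y\pos$ and $\Hom(\Scal',qX[1])=0$.

For $G\in\Hcal_\theta$, the object $qG$ lies in $\Hcal_\theta$, and $qG\to G$ has kernel and cokernel in $\Zcal$, cf.~\cite{GL}. If $G$ is a bundle, then $qG$ is a subbundle of the same rank. If $G\in\Ucal_x$, then $qG\in\Ucal_x$, and $qG=0$ exactly when $G\in\Zcal$. This gives (1).

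For (2), we compute in ${}^\perp Y=D^b(\coh\XX')$. The class $\Scal'$ consists of the bundles shifted by $l\le0$, and of the tubes at the points $x$ shifted by $l<n(x)$. Let $G'\in\coh\XX'$ be non-zero. If $G'$ is a bundle, then $\Ext^1(-,G')$ is non-zero on some bundle and on every tube. So $\Hom(\Scal',G'[j+1])=0$ if and only if $j\ge1$ and $j\ge n(x)$ for all $x$. If $G'$ lies in the tube at $x$, then $\Ext^1(-,G')$ is non-zero on that tube, and it vanishes on bundles and on the other tubes. So $\Hom(\Scal',G'[j+1])=0$ if and only if $j\ge n(x)$.
\end{proof}

Let $w\in\Q^+\cup\{0,\infty\}$, let $Y$ be a branch complex at $\theta_w$, and let $P\subset\XX_{\theta_w}$. We write $T_{(w,Y,P)}$ for $T(\theta_w,Y,n)$, where $n$ is the characteristic function of $P$. We consider the following conditions, all of which are void for $w\in\Q^+$.
\begin{enumerate}
\item[(a)] If $w=0$, then $Q\in\thick Y$ for every indecomposable projective module $Q$ lying in a tube $\Ucal_x$ with $x\notin P$.
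\item[(b)] If $w=\infty$, then $I\in\thick Y$ for every indecomposable injective module $I$ lying in a tube $\Ucal_x$ with $x\in P$.
\item[(c)] If $w=\infty$, then $\tau^-I\in\thick Y$ for every $I$ as in (b).
\end{enumerate}
Here $\tau^-I=Q[1]$, where $Q$ is the projective cover of the socle of $I$.

\begin{thm}\label{tilting}
Let $\La$ be tubular. Up to equivalence and without repetitions, the large tilting modules are
\begin{enumerate}
\item[(i)] the modules $\mathbf L_w$ with $w\in\R^+\setminus\Q^+$;
\item[(ii)] the $T_{(w,Y,P)}$ such that $Y$ is a module of projective dimension at most one and {\rm(a), (b), (c)} hold.
\end{enumerate}
The large tilting modules of arbitrary finite projective dimension are obtained by requiring in {\rm(ii)} only that $Y$ is a module and that {\rm(a), (b)} hold. The large two-term silting complexes are obtained by requiring only that $Y$ is two-term and that {\rm(a), (c)} hold.
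\end{thm}
\begin{proof}
We apply Lemma~\ref{ismodule} to the list in Theorem~\ref{silting}. Let $M$ be one of $D\La$ and $\La[1]$. We have to decide when $\La\in\Scal$ and $M\in\Scal\pos$.

If $\theta$ is irrational and $\Scal=\Dcal_{<\theta}$, then $\Scal\pos\cap\Dcal=\Dcal_{>\theta}$ by Serre duality. For either $M$, the conditions thus say that $\theta=\theta_w$ with $0<w<\infty$. In this case $\Scal\cap\mla=\add\p_w$, so $T(\theta_w)$ is equivalent to $\mathbf L_w$.

Now let $\Scal=\Scal(\theta,Y,n)$. The phases of the indecomposable summands of $\La$ lie in an interval of length less than one, and they are not all equal. So at least one summand is a shift of a bundle of $\Hcal_\theta$. The same is true for $M$.

Suppose that $\La\in\Scal$. By Lemma~\ref{member}(1), the summands which are shifts of bundles have phase less than $\theta$. So all summands have phase less than $\theta+1$, and none has phase in $(\theta,\theta+1)$. Hence $\theta_0\le\theta$. If $\theta_0\le\theta$, then Lemma~\ref{member}(1) shows that $\La\in\Scal$ if and only if
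\begin{itemize}
\item $Y\in\La\pos$, and
\item in case $\theta=\theta_0$, the indecomposable projective modules in the tubes $\Ucal_x$ with $n(x)=0$ belong to $\thick Y$.
\end{itemize}

Suppose that $M\in\Scal\pos$. By Lemma~\ref{member}(2), the summands of $M$ which are shifts of bundles have phase greater than $\theta$. As before, we deduce that $\theta\le\theta_\infty$.

So let $\theta_0\le\theta\le\theta_\infty$. Then all indecomposable summands of $M$ have phases in $[\theta,\theta+1]$, and at least one is of the form $F[1]$ with $F$ a bundle. By Lemma~\ref{member}(2), $M\in\Scal\pos$ if and only if
\begin{itemize}
\item $M\in Y\pos$,
\item $n\le1$, and
\item in case $\theta=\theta_\infty$, the indecomposable summands of $M$ in the tubes $\Ucal_x$ with $n(x)=1$ belong to $\thick Y$.
\end{itemize}
The last condition is (b) for $M=D\La$, and it is (c) for $M=\La[1]=\tau^-D\La$. Finally, the conditions $Y\in\La\pos$ and $M\in Y\pos$ together say that $Y$ is a module if $M=D\La$, and that $Y$ is two-term if $M=\La[1]$. This proves the last two assertions. The first is their conjunction.
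\end{proof}

For each $w$ only finitely many $Y$ occur in (ii), and the conditions on $P$ involve only finitely many points. The tilting class of $T_{(w,Y,P)}$ can be read off from Theorem~\ref{silting}. It consists of the modules $M$ such that $\Ext^1_\La(Y,M)=0$ and $\Hom(X,M[1])=0$ for all indecomposable $X\in{}^\perp Y$ which have phase less than $\theta_w$ or lie in a tube $\Ucal_x$ with $x\in P$.

For $w\in\Q^+$, the only modules with phase in $\theta_w+\Z$ are those in $\tube_w$. So $Y$ is a branch module, and we recover the parametrization by pairs $(Y,P)$ from \cite[Cor.~6.8]{AK}.

\begin{cor}\label{cotilting}
Up to equivalence, the large cotilting modules over a tubular algebra are the $\mathbf W_w$ with $w$ irrational, together with one module for each triple $(w,Y,P)$ as follows. Here $w\in\Q^+\cup\{0,\infty\}$, $P\subset\XX_{\theta_w}$, and $Y$ is a branch complex at $\theta_w$ which is a module of injective dimension at most one, subject to two conditions:
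\begin{enumerate}
\item if $w=\infty$, then $I\in\thick Y$ for all indecomposable injective modules $I\in\Ucal_x$ with $x\notin P$;
\item if $w=0$, then $Q,\tau Q\in\thick Y$ for all indecomposable projective modules $Q\in\Ucal_x$ with $x\in P$.
\end{enumerate}
\end{cor}
\begin{proof}
The duality $D$ induces a bijection from the equivalence classes of tilting $\La^{\mathrm{op}}$-modules onto those of cotilting $\La$-modules \cite[Thm.~2.1]{AK}, and it matches the finitely generated ones. It interchanges the slopes $0$ and $\infty$. Apply Theorem~\ref{tilting} to $\La^{\mathrm{op}}$.
\end{proof}

\subsection{\sc Tilting modules without a slope.}

\begin{cor}\label{noslope}
Let $T=T_{(w,Y,P)}$ be a tilting module. If $Y\in\add\tube_w$, then $T$ has slope $w$. Otherwise, either $w=0$ and $Y$ has an indecomposable summand in $\q_\infty$, or $w=\infty$ and $Y$ has an indecomposable summand in $\p_0$. In these cases $T$ has no slope.

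Over every tubular algebra there are uncountably many pairwise inequivalent large tilting modules without a slope.
\end{cor}
\begin{proof}
Put $\theta=\theta_w$, and let $\Scal$ be the resolving subcategory of $T$. Assume that $Y\in\add\tube_w$. Then $\Dcal_{<\theta}\subset\Scal$ and $\Dcal_{>\theta}\subset\Scal\pos$ by Lemma~\ref{member}. For $F\in\p_w$ and $Q\in\q_w$, Serre duality and Theorem~\ref{finitetype} give
$$\Hom(T,F)\cong D\Hom(\tau^-F,T[1])=0,\qquad D\Hom(Q,T)\cong\Hom(T,\tau Q[1])=0.$$
So $T$ has slope $w$.

A summand of $Y$ outside $\tube_w$ has phase in $\theta+\Z$ and in $[\theta_\infty-1,\theta_0+1]$. So either $w=0$ and its phase is $\theta_0+1$, or $w=\infty$ and its phase is $\theta_\infty-1$. It then lies in $\q_\infty$ or in $\p_0$, respectively. Since it belongs to $\Add T$, the module $T$ has no slope.

For the last statement, let $Y$ be the sum of the indecomposable projective modules of phase $\theta_\infty-1$, one from each isomorphism class, and let $F$ be the sum of the others. Then $F$ is a non-zero bundle in $\Hcal_{\theta_\infty}$, and $Y[1]$ has finite length. Since $Y\in F^\perp$ and $Y\oplus F$ generates $\Dcal$, we have $\thick Y=F^\perp$. The finite length objects $N$ with $\Hom(F,N)=0$ form a proper Serre subcategory $\Zcal$, and $\thick Y\subset\thick{\Zcal}\subset F^\perp$. So $Y$ is a branch complex at $\theta_\infty$, and $0\ne Y\in\add\p_0$. Conditions (a), (b), (c) hold for every set $P$ avoiding the finitely many tubes that contain injective modules. As $\XX_{\theta_\infty}$ is infinite, there are uncountably many such sets.
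\end{proof}

\begin{ex}
Let $k$ be algebraically closed, and let $\La$ be canonical of type $(2,2,2,2)$. Every tubular family of $\Dcal$ has four tubes of rank two. The component $Y_x$ of a branch complex in such a tube is zero or a shift of a simple object of the tube.

For $w=0$, one tube $\Ucal_x$ contains an indecomposable projective module $Q$. The modules among the shifts of its simple objects are $Q$ and the injective module $\tau Q[1]$, which has projective dimension two. So a tilting module has either $Y_x=Q$, or $Y_x=0$ and $x\in P$.

For $w=\infty$, one tube $\Ucal_x$ contains $Q'[1]$, where $Q'$ is the simple projective module. Its other simple object is injective of projective dimension two. Here $Y_x$ is $0$ or $Q'$, and necessarily $x\notin P$.

There is no restriction at the other tubes, apart from $Y$ being a module. Thus the large tilting modules without a slope are exactly those having $Q'$ as a direct summand.
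\end{ex}

\subsection{\sc Pure-injective modules.}
A non-zero module is \emph{superdecomposable} if it has no indecomposable direct summand. A non-zero object of an abelian category is \emph{uniform} if any two non-zero subobjects intersect non-trivially. The first step in the next proof, the absence of simple objects, is a variant of an argument in \cite[Cor.~6.6]{AK}; see also \cite{KL} for these hearts.

\begin{lemma}\label{uniform}
If $\theta$ is an irrational phase, then $\Hcal_\theta$ has no uniform objects.
\end{lemma}
\begin{proof}
The function $d=d_\theta$ is additive and $\tau$-invariant, and it is positive on the non-zero objects of $\Hcal_\theta$.

We first show that there are no simple objects. Suppose that $S$ is simple, of phase $\psi$. Then the simple objects of its tube are the $\tau^jS$, and they are all simple in $\Hcal_\theta$. Let $B\neq0$ be an object of $\Dcal_{(\psi,\theta)}$. Then $B[-1]$ is a bundle in $\Hcal_\psi$. By (C1) and Serre duality, some $\tau^jS$ maps non-trivially to $B$, and so embeds in $B$. The quotient is non-zero, it lies again in $\Dcal_{(\psi,\theta)}$, and the value of $d$ has dropped by $d(S)$. This can be repeated indefinitely, which is absurd.

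Next, every non-zero $M\in\Hcal_\theta$ has indecomposable subobjects of phase arbitrarily close to $\theta-1$. Otherwise the phases of all indecomposable subobjects would lie in a compact subset of $(\theta-1,\theta)$, since they are bounded above by the largest phase of a summand of $M$. By (C5), a non-zero subobject with minimal $d$ would exist, and it would be simple.

Now let $E\ne0$, and choose a subobject $0\ne A\subsetneq E$. Let $B$ be an indecomposable subobject of $E/A$ whose phase is smaller than the phases of all summands of $A$. Then $\Hom(B,A[1])=0$, so the preimage of $B$ in $E$ is isomorphic to $A\oplus B$. Hence $E$ is not uniform.
\end{proof}

\begin{thm}\label{superdec}
Let $\La$ be a tubular algebra over any field, and let $w\in\R^+\setminus\Q^+$. The pure-injective envelope of a tilting module of slope $w$ is a superdecomposable module of slope $w$.
\end{thm}
\begin{proof}
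Consider the torsion pair $(\varinjlim\add\q_w,\,\Ccal_w)$ in $\Mla$, where $\Ccal_w=\varinjlim\add\p_w$ is the cotilting class of $\mathbf W_w$, see \cite[Lem.~6.3]{AK}. Let $\Acal$ be the heart of the associated t-structure. It is a Grothendieck category in which $\Ccal_w[1]$ is a torsion class, and its injective objects are the $W[1]$ with $W\in\Prod\mathbf W_w$, see \cite{CGM}. Since the torsion pair restricts to $\mla$, the category $\Acal$ is locally coherent, and its finitely presented objects are those of $\Acal\cap\Dcal$, see \cite[Thm.~5.2]{Sa}. The latter category is the heart of a bounded t-structure on $\Dcal$. It equals $\add(\q_w\cup\p_w[1])$, so it is contained in the heart $\Hcal_{\theta_w+1}$, and hence coincides with it.

By \cite[Prop.~6.5]{AK}, we can choose $\mathbf L_w$ as the union of a chain $0=N_0\subset N_1\subset\cdots$ with $N_{i+1}/N_i\in\add\p_w$. Short exact sequences with terms in $\Ccal_w$ become exact in $\Acal$ after shifting. Applying this to the inclusions, and to
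$$0\to\bigoplus_i N_i\to\bigoplus_i N_i\to\mathbf L_w\to0,$$
we see that $\mathbf L_w[1]$ is the directed union in $\Acal$ of the finitely presented subobjects $N_i[1]$.

Let $T$ be a tilting module of slope $w$, so that $T\in\Add\mathbf L_w$. Then $T[1]$ embeds in a directed union of finitely presented objects. By local coherence, every non-zero subobject of $T[1]$ contains a non-zero finitely presented object. By Lemma~\ref{uniform}, $T[1]$ has no uniform subobject. Indecomposable injective objects are uniform, so the injective envelope $W[1]$ of $T[1]$ has no indecomposable summand. Thus $W\in\Prod\mathbf W_w$ is a superdecomposable pure-injective module of slope $w$.

The cokernel of $T[1]\to W[1]$ lies in $\Ccal_w[1]$. We therefore obtain an exact sequence of modules
$$0\to T\to W\to C\to0\qquad\text{with } C\in\Ccal_w.$$
It is pure, because $\Ext^1_\La(\p_w,T)=0$ and $\Hom(\q_w,C)=0$, and every finite dimensional indecomposable module lies in $\p_w$ or in $\q_w$. So the pure-injective envelope of $T$ is a non-zero direct summand of $W$, and the theorem follows.
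\end{proof}

\end{document}
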